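# Non-Abelian statistics of Majorana modes in the reduced BCS model with fixed particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spinless lattice fermions with a reduced BCS interaction in a sector of fixed particle number. We assume that the Bogoliubov–de Gennes approximation is a stable solution of the gap equation and has $2k$ Majorana modes at mutual distance at least $\ell$. We prove that the interacting Hamiltonian has $2^{k-1}$ eigenvalues below a volume-independent gap. Up to errors exponentially small in $\ell$, these eigenvalues coincide, their eigenvectors are locally indistinguishable, and adiabatic exchange of the modes acts by the standard braid matrices. Neither weak coupling, integrability nor a reservoir of Cooper pairs is assumed. The result applies to vortices in a lattice $p+ip$ superconductor and to wire networks. It answers three questions of Lin and Leggett within the reduced BCS model.

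## 1 Introduction

### 1.1 Introduction

The Bogoliubov–de Gennes (BdG) theory of spinless superconductors predicts Majorana zero modes in vortex cores and at the ends of wires ([RG], [Ki]). With $2k$ modes $\gamma_j$, the ground space of a given parity has dimension $2^{k-1}$. No local measurement distinguishes its vectors, and an exchange of two modes acts on it by $\exp(\pm\frac\pi4\gamma_i\gamma_j)$ ([Iv], [AO]).

These are statements about a quadratic Hamiltonian which does not conserve the particle number. Lin and Leggett [LiL] asked whether the three properties survive in an isolated superconductor, where the particle number is fixed and the condensate consists of the same fermions. They argued that each might be modified. The usual justification of mean-field theory (see [BP]) controls the energy per site and cannot decide this.

Let us review what is known.

- There are number-conserving models which are solvable for special parameters ([OD], [IM], [WX]). Braiding has also been studied by bosonization [KVL] and with number-projected BdG wave functions ([LiL], [MA]).
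- Lapa [La] computed the parity invariant of translation-invariant pairing models, assuming a parity gap, and proposed the study of Majorana modes in such models. For open chains there is numerical evidence of these modes [TAM], with braiding left open.
- The closest rigorous results are due to Lapa and Levin. They treat wires which exchange pairs with an external rotor representing a bulk superconductor. They prove a spectral gap [LL1] and, for two wires near a solvable point with small charging energy, exponentially small splitting ([LL2], [LL3]). These theorems do not treat braiding.

In this paper we prove all three properties, together with the gap, when the pairing is produced by an interaction among the fermions. There are two main differences from [LL3]. No rotor is available whose elimination would fix the phase of the condensate. Moreover, the difference between the Hamiltonian and its BdG approximation is not a small perturbation. It is exactly strong enough to produce a collective mode of zero frequency.

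Let us explain the key ideas. Let $\mathcal N$ be the number of quasi-particles relative to one BdG vacuum. We conjugate by $e^{-\nu\mathcal N}$, which suppresses the other phases of the condensate. The particle number constraint then becomes an approximate annihilation operator $p_\nu$. Adding $\nu^{-1}p_\nu^*p_\nu$ removes the zero frequency and leaves the eigenvalues of interest unchanged.

The gap of the resulting operator follows from a rigorous form of Anderson's equations of motion [An]. Exponential precision comes from a Combes–Thomas estimate [CT] in Fock space. Its weight is the length of a shortest matching of the quasi-particles, as in the decoding of surface codes [DK].

The reduced interaction has no sound mode, and the positions of the vortices are prescribed by the coefficients of the Hamiltonian. We make no claim about superfluids with short-range attraction, for which [LiL] also discusses local deformations of the condensate.

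In the rest of this section we state the theorem and give examples. Section 2 introduces quasi-particle variables. Section 3 carries out the gauge fixing. Section 4 identifies a class of operators which cannot detect the Majorana modes. Section 5 proves the theorem.

### 1.2 Models and the main results

Let $\Lambda$ be a set of $N$ points in a torus $(\mathbb Z/L\mathbb Z)^d$. Let $\mathcal F$ be the Fock space of fermions $c_x$ $(x\in\Lambda)$, with number operator $\hat n$ and $n$-particle sector $\mathcal F_n$. With $t$ Hermitian and $v$ real, set
$$T=\sum_{x,y}t_{xy}c_x^*c_y,\qquad B=\sum_{x,y}\Delta_{xy}c_xc_y,\qquad A=\sum_xv_xc_x^*c_x .$$

Let $I=\Lambda\times\{1,2\}$, $w_{x,1}=c_x+c_x^*$, $w_{x,2}=i(c_x^*-c_x)$ and $w(u)=\sum_{a\in I}u_aw_a$. Distances in $I$ are those of the underlying sites. The BdG Hamiltonian is
$$H_{\rm BdG}=T-B-B^*=\tfrac14\sum_{a,b\in I}\mathsf h_{ab}w_aw_b+\text{const},$$
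where $\mathsf h$ is Hermitian and antisymmetric.

Fix $k\ge1$ and $\delta\in(0,1)$, and let $g$ be the coupling constant. We impose four conditions.

**(A1)** $\delta\le g\le\delta^{-1}$, $|v_x|\le\delta^{-1}$ and $|t_{xy}|+|\Delta_{xy}|\le\delta^{-1}e^{-\delta|x-y|}$.

**(A2)** There are sites $x_1,\dots,x_{2k}$ at mutual distance at least $\ell$. The spectral subspace of $\mathsf h$ for $(-\delta,\delta)$ has a real orthonormal basis $\zeta_1,\dots,\zeta_{2k}$ with $|\zeta_j(a)|\le\delta^{-1}e^{-\delta|a-x_j|}$.

Set $\gamma_j=w(\zeta_j)$ and $P_+=1(\mathsf h\ge\delta)$. The vectors annihilated by all $w(\bar u)$, $u\in\operatorname{Ran}P_+$, form a space of dimension $2^k$. Let $\omega$ be the normalized trace over this space. Let $\mathcal S$ be its subspace of parity $(-1)^n$, which has dimension $m=2^{k-1}$.

The remaining conditions are the gap and number equations and the stability of their solution.

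**(A3)** $|\omega(B)-N/g|+|\omega(\hat n)-n|\le\delta^{-1}$.

**(A4)** The function $\mathcal E(\phi)=\inf\operatorname{spec}(T-\phi B-\phi B^*)+N\phi^2/g$ satisfies
$$\mathcal E(\phi)\ge\mathcal E(1)+\delta N(\phi-1)^2-\delta^{-1}\qquad(\phi\ge0).$$

Our Hamiltonian is
$$H=T-\frac gNB^*B+\frac1N\big(A-\omega(A)\big)^2.\tag{1.1}$$
It commutes with $\hat n$. The last term is an optional charging energy.

Write $\gamma_j=a_j+a_j^*$, where $a_j$ is linear in the $c_x$. Following [LiL], we restore number conservation by attaching a Cooper pair. For $i\ne j$ this turns $i\gamma_i\gamma_j$ into
$$\Gamma_{ij}=i(a_i^*a_j+a_ia_j^*)+\frac gN\big(iB^*a_ia_j+\text{h.c.}\big).$$

An *admissible loop* is a continuous, piecewise $C^1$ family $(t,\Delta,v,\zeta_j)(s)$, $0\le s\le s_*\le N^{1/\delta}$, with the following properties.

- Conditions (A1)–(A4) hold for each $s$, with fixed $g,n,\ell$ and with sites $x_j(s)$.
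- The $s$-derivatives obey the upper bounds in (A1) and (A2).
- The data $t,\Delta,v$ agree at $0$ and $s_*$.

The bases $(\zeta_j(0))$ and $(\zeta_j(s_*))$ have the same orientation. Indeed, the complex space $\operatorname{Ran}P_+(s)$ orients their real orthogonal complement continuously in $s$. Hence there is an even unitary polynomial $\mathsf B$ in the $\gamma_j(0)$, unique up to a phase, such that
$$\mathsf B\gamma_j(0)\mathsf B^*=\gamma_j(s_*).$$
This is the braid matrix of BdG theory.

**Theorem 1.1.** *There exist $c_1,c_2>0$ depending only on $d,k,\delta$ such that the following statements hold if $N\ge c_1$, $c_1\log N\le\ell\le N$ and (A1)–(A4) are satisfied. Let $E_1\le E_2\le\cdots$ be the eigenvalues of $H$ on $\mathcal F_n$, and let $P$ be the spectral projection for the first $m$ of them.*

*(i) $E_m-E_1\le e^{-c_2\ell}$ and $E_{m+1}-E_m\ge c_2$.*

*(ii) Let $X$ commute with $\hat n$, have norm at most $1$, and be supported in a set of diameter at most $\delta^{-1}$. Then $\|PXP-zP\|\le e^{-c_2\ell}$ for some $z\in\mathbb C$.*

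*(iii) There are a unitary map $\mathcal R:\operatorname{Ran}P\to\mathcal S$ and real numbers $z_{ij}$ with $|z_{ij}-1|\le c_1N^{-1/2}$ such that*
$$\|\mathcal RP\Gamma_{ij}P\mathcal R^*-z_{ij}\,i\gamma_i\gamma_j\|\le e^{-c_2\ell}.$$

*(iv) Take an admissible loop starting at the given model. Let $W$ be its adiabatic holonomy [Ka], that is, $W\psi(0)=\psi(s_*)$ for the solutions of $\dot\psi=[\dot P,P]\psi$ with $\psi(0)\in\operatorname{Ran}P(0)$. Then for some $\alpha\in\mathbb R$,*
$$\|\mathcal RW\mathcal R^*-e^{i\alpha}\mathsf B|_{\mathcal S}\|\le e^{-c_2\ell}.$$

**Remark 1.2.** The map $\mathcal R$ does not depend on the loop. For number-projected wave functions, [LiL] found a correction proportional to the enclosed area for two vortices and left open a correction for four. By (iv), in the present model any such correction within one sector $\mathcal F_n$ is an overall phase. We do not compute $\alpha$, which may depend on $n$.

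From now on $C,c$ denote positive constants depending only on $d,k,\delta$ (in the examples, on the fixed parameters). We take $N$ and $c_1$ large, so that powers of $N$ are absorbed by factors $e^{-c\ell}$.

### 1.3 Examples

**Example 1.3 (Vortices in a $p+ip$ superconductor).** Let $\Lambda=(\mathbb Z/L\mathbb Z)^2$, $0<|\mu_0|<4$ and $\Delta_0>0$. Given signs $u_{x,j}$ on the bonds $(x,x+e_j)$, set
$$T=-\sum_{x,j}u_{x,j}(c_x^*c_{x+e_j}+\text{h.c.})-\mu_0\hat n,\qquad B=\Delta_0\sum_x\big(u_{x,1}c_xc_{x+e_1}+iu_{x,2}c_xc_{x+e_2}\big).$$
A vortex is a plaquette around which the product of the signs is $-1$.

On $\mathbb Z^2$ without vortices, the quasi-particle energies of $T-\phi(B+B^*)$ are
$$E_\phi(p)=\big((2\cos p_1+2\cos p_2+\mu_0)^2+4\phi^2\Delta_0^2(\sin^2p_1+\sin^2p_2)\big)^{1/2}.$$
The energy density is $\mathsf e(\phi)=-\frac12\int E_\phi+\text{const}$, with normalized integral. Choose $1/g=-\mathsf e'(1)/2$, and choose $n$ within a bounded distance of $N$ times the particle density at $\phi=1$. Since $E_\phi^2$ is affine in $\phi^2$,
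$$\mathsf e(\phi)-\mathsf e(1)+\frac{\phi^2-1}g=\frac14\int\frac{(E_\phi-E_1)^2}{E_1}\ge c(\phi-1)^2.\tag{1.2}$$

*One vortex.* We use the following result of [DS]. If a finite-range BdG operator on $\mathbb Z^2$ is invertible and has odd Chern number, then insertion of one vortex gives a Fredholm operator with odd-dimensional kernel. Here the Chern number is $\pm1$.

Let $\mathsf h_s$, $0\le s\le1$, be a line segment of BdG operators which differ from the one-vortex operator in finitely many entries. By compactness there is a box such that restriction to it is injective on every $\ker\mathsf h_s$. Let $\mathsf v$ range over small Hermitian antisymmetric matrices supported in this box.

Locally in $s$, the Schur complement identifies $\ker(\mathsf h_s+\mathsf v)$ with the kernel of a real antisymmetric matrix of odd size. This matrix depends submersively on $\mathsf v$. Antisymmetric matrices of corank at least $3$ have codimension at least $3$. Hence for almost every small $\mathsf v$ the kernel is one-dimensional for all $s$.

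Apply this first to a constant segment. It gives an arbitrarily small change of $t,\Delta$ in the core after which the vortex has exactly one zero mode. Apply it next to the segment joining this vortex to its copy at a neighbouring plaquette, switching $\mathsf v$ on and off at the ends. This moves the vortex by one step while keeping one zero mode and a positive gap around it. Only four such moves are needed, so the constants are uniform.

*Several vortices.* Place $2k$ of these vortices on the torus at mutual distance at least $\ell$. On each ball of radius $\ell/3$, the operator $\mathsf h$ is gauge equivalent to one with at most one vortex. A partition of unity with gradients $O(1/\ell)$ gives $\|\mathsf hu\|\ge c\|u\|$ on a subspace of codimension $2k$. The cut-off zero modes give $2k$ eigenvalues of size $O(e^{-c\ell})$. Project these modes onto the corresponding spectral subspace and orthonormalize them symmetrically. The Combes–Thomas estimate then gives (A2).

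The same estimate shows that, for $|\phi-1|\le c$, local expectations approach their vortex-free values exponentially in the distance to the vortices. This gives (A3) and
$$\mathcal E(\phi)=N\big(\mathsf e(\phi)+\phi^2/g\big)+O(1).$$
For other $\phi$ this formula holds with error $O(L(1+\phi))$, because in a suitable gauge only $O(L)$ signs are negative. Thus (1.2) gives (A4).

Now exchange vortices $i$ and $j$ along a simple contractible curve which encloses no other vortex, keeping all distances at least $\ell$. The final coefficients differ from the initial ones by $c_x\mapsto-c_x$ on the enclosed sites. We close the loop by the gauge transformations $c_x\mapsto e^{is}c_x$ on these sites. The loop is admissible. It permutes $\zeta_i,\zeta_j$ up to signs and fixes the other modes. The signs are opposite by orientation, so $\mathsf B=\exp(\pm\frac\pi4\gamma_i\gamma_j)$. For $k\ge2$ the exchanges $(12)$ and $(23)$ do not commute, even up to a phase.

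**Example 1.4 (Wire networks).** Take $k$ disjoint paths in $\Lambda$ with $N_1\ge cN$ sites in total and with endpoints at mutual distance at least $\ell$. Let $H_{\rm BdG}$ be the sum of $iw_{x,2}w_{y,1}$ over the bonds of the paths and of $2c_x^*c_x$ over the other sites.

Then $\mathsf h$ has eigenvalues $0,\pm2$, with zero modes at the endpoints. Formula (1.2) holds per wire site with $E_\phi=2(\cos^2p+\phi^2\sin^2p)^{1/2}$, and the endpoints contribute $O(1+\phi)$ to the energy. So (A1)–(A4) hold with $g=4N/N_1$ and $n=N_1/2+O(1)$.

A zero mode $w_a$ is moved by replacing a nearby term $iw_cw_b$ with $iw_c(w_b\cos s\pm w_a\sin s)$, which preserves the spectrum. The exchanges of [AO] can be carried out by such moves and gauge transformations. They are admissible if the other endpoints are moved so that the total length stays $N_1+O(1)$.

## 2 Formulation

### 2.1 Quasi-particles

The matrix $\langle\zeta_i,\mathsf h\zeta_j\rangle$ has zero diagonal, and its other entries are $O(e^{-c\ell})$. Thus $\mathsf h$ has no spectrum in $(\delta/2,\delta)$, and the Combes–Thomas estimate gives $|P_+(a,b)|\le Ce^{-c|a-b|}$.

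The space $\operatorname{Ran}P_+$ need not have a localized orthonormal basis, so we enlarge the Fock space. Let fermion modes $f_a$ $(a\in I)$ and Majorana operators $\gamma_1,\dots,\gamma_{2k}$ anticommuting with them act irreducibly. Set
$$\hat w(u,\xi)=f^*(u)+f(u)+\sum_j\xi_j\gamma_j,\qquad \iota u=\big(\sqrt2P_+u,(\zeta_j\cdot u)_j\big).$$
The map $\iota$ is a real isometry of $\mathbb R^I$ onto $\operatorname{Ran}P_+\oplus\mathbb R^{2k}$. We identify $w(u)$ with $\hat w(\iota u)$, and $\mathcal F$ with the kernel of $\mathcal N_{\rm aux}=d\Gamma(1-P_+)$.

We work in the parity sector containing $\mathcal F_n$. Let
$$\mathcal N=\sum_af_a^*f_a,\qquad \mathcal N_+=\mathcal N+1,\qquad P_0=1(\mathcal N=0).$$
Then $\operatorname{Ran}P_0=\mathcal S$. Put $h=\mathsf hP_++\delta(1-P_+)$ and $H_0=d\Gamma(h)\ge\delta\mathcal N$.

We subtract the constant $\omega(H_{\rm BdG})+N/g=\mathcal E(1)+O(1)$ from $H$. On $\mathcal F$ we then have
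$$H=H_0+\eta-\frac gN\Big(B-\frac Ng\Big)^*\Big(B-\frac Ng\Big)+\frac1N\big(A-\omega(A)\big)^2,\tag{2.1}$$
where $\eta=O(e^{-c\ell})$ is quadratic in the $\gamma_j$. We use (2.1) to define $H$ on the enlarged space.

### 2.2 Local operators

Assign the length $|a-b|$ to a normal-ordered monomial $f_a^\#f_b^\#$, the length $|a-x_j|$ to $\gamma_jf_a^\#$, and the length $\ell$ to $\gamma_i\gamma_j$ $(i\ne j)$. A linear combination of these monomials is *local* if each coefficient is at most $Ce^{-c\cdot\text{length}}$ in modulus. The operators $H_0$ and $\eta$ are local. So is $X-\omega(X)$ for every quadratic $X$ in the $w_a$ with exponentially decaying coefficients.

For $S\subset I$, consider graphs on $I\cup\{1,\dots,2k\}$ whose vertices of odd degree in $I$ are exactly the points of $S$. The vertex $j$ is placed at $x_j$. Let $D(S)$ be the least total edge length of such a graph. Let $\tau_j(S)$ be the degree of $j$ in one chosen minimizer.

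Taking $S$ to be the set of occupied modes, we regard $D$ and $\tau_j$ as operators. A monomial of length $r$ changes $D$ by at most $r$, because its edge can be added modulo $2$ to a minimizer.

**Lemma 2.1.** *Let $X$ be local, and let $V=\mu_1D+\mu_2\mathcal N$ with $|\mu_1|,|\mu_2|\le\mu\le c$. Then $\|[\gamma_i\gamma_j,X]\|\le C$ and*
$$\|X\mathcal N_+^{-1/2}\|\le C\sqrt N,\qquad\|(e^VXe^{-V}-X)\mathcal N_+^{-1/2}\|\le C\mu\sqrt N.$$
*If $X$ contains no terms $ff$ or $f^*f^*$, these two bounds also hold with $\mathcal N_+^{-1}$ in place of $\mathcal N_+^{-1/2}$ and without the factor $\sqrt N$.*

*Proof.* The coefficients of the terms containing some $\gamma_j$ are absolutely summable. For the other terms we apply the Schur test in the occupation basis. The block of $f^*f^*$ terms from $|S|=r$ to $|S|=r+2$ has absolute column sums at most $CN$ and absolute row sums at most $C(r+2)$. For the $f^*f$ terms both sums are at most $Cr$.

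Passing to $e^VXe^{-V}-X$ multiplies an entry of length $r'$ by a factor of modulus at most $\mu(r'+2)e^{\mu(r'+2)}$. Apart from $\mu$, this factor is absorbed by the decay of the coefficients. $\square$

### 2.3 Pair fields

Let $\mathcal P$ be the space of antisymmetric $I\times I$ matrices with $\langle F,G\rangle=\frac12\operatorname{Tr}F^*G$. Set
$$b^*(F)=\tfrac12\sum_{a,b}F_{ab}f_a^*f_b^*,\qquad\Phi(F)=b(F)+b^*(F),\qquad MF=hF+Fh^T.$$
Then $[H_0,b^*(F)]=b^*(MF)$ and $2\delta\le M\le C$. The formula $M^{-1}F=\int_0^\infty e^{-sh}Fe^{-sh^T}ds$ shows that $M^{-1}$ is also bounded in the operator norm $\|\cdot\|_{\rm op}$ of matrices. We use the standard bounds
$$\|b^\#(F)\mathcal N_+^{-1/2}\|\le C\|F\|,\qquad\big\|\big([b(F),b^*(G)]-\langle F,G\rangle\big)\mathcal N_+^{-1}\big\|\le C\|F\|_{\rm op}\|G\|_{\rm op}.\tag{2.2}$$

Define $F_1,F_2,F_3,F_5$ by requiring $\sqrt N\,b^*(F_i)$ to be the pair creation parts of $\operatorname{Re}B$, $\operatorname{Im}B$, $\hat n$ and $A$, respectively. Set $F_4=iF_3$. Then $\|F_i\|\le C$ and $\|F_i\|_{\rm op}\le CN^{-1/2}$. Put
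$$q_i=\Phi(F_i),\qquad G_i=M^{-1}F_i,\qquad\chi_{ij}=\operatorname{Re}\langle F_i,G_j\rangle .$$

Let $\mathcal O_r$ denote any operator which changes $\mathcal N$ by a bounded amount and satisfies $\|\mathcal O_r\mathcal N_+^{-r}\|\le CN^{-1/2}$. By (A3) and Lemma 2.1, $(B-N/g)/\sqrt N=q_1+iq_2+\mathcal O_1$. Since $\mathcal N\le2N$, it follows that
$$H=H_0-g(q_1^2+q_2^2)+q_5^2+\kappa+\mathcal O_{3/2},\qquad|\kappa|\le C.\tag{2.3}$$

**Lemma 2.2.** *We have $F_4=4G_2$, $\|F_4\|\ge c$ and*
$$4\chi_{11}\le\frac1g-\frac\delta2,\qquad4\chi_{22}=\frac1g+O(N^{-1}),\qquad\chi_{12}=O(N^{-1}).$$

*Proof.* The pair creation part of $[H_{\rm BdG},\hat n]=-4i\operatorname{Im}B$ reads $MF_3=-4iF_2$. Hence $F_4=4G_2$ and $4\chi_{i2}=-\operatorname{Im}\langle F_i,F_3\rangle$.

Next apply $\omega$ to the identities
$$[\operatorname{Re}B,\hat n]=2i\operatorname{Im}B,\qquad[\operatorname{Im}B,\hat n]=-2i\operatorname{Re}B.$$
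The left sides give $2iN\operatorname{Im}\langle F_i,F_3\rangle+O(1)$ for $i=1,2$. So (A3) yields the values of $\chi_{12}$ and $\chi_{22}$. Also $c\le4\chi_{22}\le C\|F_4\|$.

Finally, let $Y=2\sqrt N(b^*(G_1)-b(G_1))$ and use $e^{sY}\Omega$, with a unit vector $\Omega\in\mathcal S$, as a trial vector in $\mathcal F$. All operators involved are quadratic with bounded one-particle matrices, so their multiple commutators of fixed order are $O(N)$. Taylor's formula gives
$$\mathcal E(1+s)\le\mathcal E(1)+Ns^2(g^{-1}-4\chi_{11})+C(N|s|^3+1).$$
Comparison with (A4) for a small fixed $s$ proves the bound on $\chi_{11}$. $\square$

The next lemma is a version of the approximating Hamiltonian argument (see [BP]).

**Lemma 2.3.** *Let $C_1,\varepsilon>0$ be fixed and $N$ large. Every unit vector $\psi\in\mathcal F_{n'}$ with $\langle\psi,H\psi\rangle\le C_1$ satisfies $\|1(\mathcal N<\varepsilon N)\psi\|\ge c(\varepsilon)>0$, uniformly in $n'$.*

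*Proof.* Take any sequence of models and such vectors with $N\to\infty$. On $\mathcal F$ put $\mathcal N_\theta=e^{i\theta\hat n}\mathcal Ne^{-i\theta\hat n}$. Consider $T/N$, $B/N$, the three Fourier coefficients of $\mathcal N_\theta/N$, and their adjoints. They are bounded, and their commutators are $O(1/N)$.

Along a subsequence their joint moments converge to those of bounded commuting random variables. We denote the limits by $\mathsf t,\mathsf b,\mathsf n_\theta$. We may assume that $g$ converges and that $\mathcal E(1)/N\to e_0$.

A linear operator inequality holds almost surely in the limit, as one sees by multiplying it by a polynomial and its adjoint. By (A4) and gauge covariance,
$$\mathsf t-2\operatorname{Re}(\bar\phi\mathsf b)+|\phi|^2/g\ge e_0+\delta(|\phi|-1)^2\qquad(\phi\in\mathbb C).$$
For $\phi=e^{2i\theta}$ the left side is also at least $e_0+\delta\mathsf n_\theta$. For $\phi=g\mathsf b$ it equals $\mathsf t-g|\mathsf b|^2$, whose mean is at most $e_0$.

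Thus almost surely $|g\mathsf b|=1$ and $\mathsf n_\theta=0$ for some $\theta$. Since $\mathsf n_\theta$ is Lipschitz in $\theta$, it is smaller than $\varepsilon$ on a set of angles of measure at least $c\min(\varepsilon,1)$. Its law does not depend on $\theta$, because $\psi$ has fixed particle number. Hence $\mathsf n_0<\varepsilon$ with probability at least $c\min(\varepsilon,1)$. $\square$

## 3 Gauge fixing

Let $\nu>0$ be small. In this section $C,c$ do not depend on $\nu$, while $C_\nu,c_\nu$ may. We take $N$ large depending on $\nu$. Set
$$p=\frac{\hat n-n}{\sqrt N},\qquad X_\nu=e^{-\nu\mathcal N}Xe^{\nu\mathcal N},\qquad\Pi=1(\mathcal N\le\nu^6N).$$
On $\operatorname{Ran}\Pi$ define
$$H'=\Pi(H+\nu^{-1}p_\nu^*p_\nu)\Pi,\qquad K=\Pi(H_\nu+\nu^{-1}p_\nu^*p_\nu)\Pi .$$

We have $p_\nu=\cosh(2\nu)q_3+i\sinh(2\nu)q_4+\mathcal O_1$. Together with (2.3) this gives
$$H'=\Pi\Big(H_0+\sum_{i=1}^5\beta_iq_i^2+\kappa'+\nu^{-1}\mathcal O_{3/2}\Big)\Pi,\qquad|\kappa'|\le C,\tag{3.1}$$
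where
$$\beta_1=\beta_2=-g,\qquad\beta_3=\nu^{-1}\cosh^22\nu,\qquad\beta_4=\nu^{-1}\sinh^22\nu,\qquad\beta_5=1.$$

### 3.1 Coercivity

**Lemma 3.1.** *There is $C_0$ such that for small $\nu$,*
$$H'+C_0\ge1+c\nu\mathcal N+c\nu^{-1}\Pi p^2\Pi,\tag{3.2}$$
$$\|(H'+C_0)^{-1/2}(K-H')(H'+C_0)^{-1/2}\|\le C\sqrt\nu.\tag{3.3}$$

*Proof.* We complete a square in the fermion operators, in the spirit of [CHN]. Let the $Z_i$ be real linear combinations of the $q_j$ with bounded coefficients, and set
$$d_a=f_a-\sum_{i,b}(G_i)_{ab}f_b^*Z_i .$$
In the nonnegative operator $\sum_{a,b}h_{ab}d_a^*d_b$, the mixed terms are
$$-\sum_i\big(b^*(F_i)Z_i+Z_ib(F_i)\big)=-\tfrac12\sum_i\{q_i,Z_i\}+O(1).$$
The terms quadratic in $Z$ are $\sum_{i,j}Z_i\big(\operatorname{Tr}G_i^*hG_j+O(\mathcal N/N)\big)Z_j$. Here $\operatorname{Tr}G_i^*hG_j=\langle F_i,G_j\rangle$, and its imaginary part multiplies the bounded commutator $[Z_i,Z_j]$. Therefore
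$$H_0\ge\tfrac12\sum_i\{q_i,Z_i\}-\sum_{i,j}\chi_{ij}Z_iZ_j-C-C\mathcal N_+^2/N .$$

Choose $Z_1=2gq_1$, $Z_2=2gq_2$, $Z_4=-\theta q_2$ and $Z_3=Z_5=0$. By Lemma 2.2, up to the same errors, $H_0-g(q_1^2+q_2^2)$ is at least
$$\tfrac12g^2\delta q_1^2+(4g\theta\chi_{24}-\theta^2\chi_{44})q_2^2+2g\theta\chi_{14}\{q_1,q_2\}-\tfrac\theta2\{q_2,q_4\}.$$
We have $4\chi_{24}=\|F_4\|^2\ge c$. So for $0\le\theta\le c$ this expression is at least $c\theta(q_1^2+q_2^2)-C\theta q_4^2$.

Now add $c\theta/g$ times the inequality $H_0-g(q_1^2+q_2^2)\ge\delta\mathcal N-g(q_1^2+q_2^2)$. On $\operatorname{Ran}\Pi$ the forms $\mathcal O_{3/2}$ and $\mathcal N_+^2/N$ are bounded by $C\nu^3\mathcal N_+$. We obtain there
$$H+C\theta q_4^2\ge c\theta\mathcal N-C-C\nu^3\mathcal N\qquad(0\le\theta\le c).\tag{3.4}$$
To deduce (3.2), take $\theta$ to be a small multiple of $\nu$ and use $\beta_4\ge4\nu$, $\beta_3\ge\nu^{-1}$ and $p^2\le2q_3^2+C\nu^6\mathcal N_+$.

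For (3.3), let $\psi\in\operatorname{Ran}\Pi$ and put
$$a=\langle\psi,(H'+C_0)\psi\rangle,\qquad y(s)=\langle\psi,e^{is\mathcal N}He^{-is\mathcal N}\psi\rangle.$$
Then $y(0)\le a$, and $y(s)\ge-Ca$ by (3.4) with $\theta=0$. The operator $H$ changes $\mathcal N$ by at most $4$ and is form bounded by $C\mathcal N_+$. Hence $|y''|\le Ca/\nu$. Evaluating $y$ at $s=\pm\sqrt\nu$ gives $|y'(0)|\le Ca/\sqrt\nu$.

Finally, $H_\nu-H+\nu[\mathcal N,H]$ is form bounded by $C\nu^2\mathcal N_+$. This proves (3.3). $\square$

### 3.2 The spectral gap

For $t\in[0,1]$ let $K_t=(1-t)\Pi H_0\Pi+tH'$, with eigenvalues $\lambda_1(t)\le\lambda_2(t)\le\cdots$.

**Lemma 3.2.** *There is $\rho>0$, independent of $\nu$, such that*
$$\lambda_m(t)-\lambda_1(t)\le C_\nu N^{-1/2},\qquad\lambda_{m+1}(t)-\lambda_1(t)\ge\rho.$$
*The eigenvectors of the first $m$ eigenvalues lie in $\mathcal F$.*

*Proof.* We show that all low eigenvalues move with almost the same velocity.

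*Step 1: the linearized dynamics.* Regard $\mathcal P$ as a real Hilbert space, with multiplication by $i$ denoted by $\mathsf j$. Put $l_i(z)=2\operatorname{Re}\langle F_i,z\rangle$ and
$$\mathcal Q_t(z)=\langle z,Mz\rangle+t\sum_i\beta_il_i(z)^2.$$
With $\tilde z=z-2g(l_1G_1+l_2G_2)$ we have
$$\langle z,Mz\rangle-g(l_1^2+l_2^2)=\langle\tilde z,M\tilde z\rangle+\sum_{i,j\le2}(g\delta_{ij}-4g^2\chi_{ij})l_il_j .$$

Write $z=(s_1+is_2)F_4/\|F_4\|+z_\perp$ with $\langle F_4,z_\perp\rangle=0$. By Lemma 2.2 the last expression is at least $c\|z_\perp\|^2-C\|z\|^2/N$. Also $l_4=2\|F_4\|s_1$ and $l_3=-2\|F_4\|s_2$. Hence
$$\mathcal Q_1(z)\ge c\big(\|z_\perp\|^2+\nu s_1^2+\nu^{-1}s_2^2\big).$$
Consequently there is $\sigma>0$, independent of $\nu$, such that
$$2\sigma|\operatorname{Im}\langle z,z'\rangle|\le\mathcal Q_t(z)+\mathcal Q_t(z').\tag{3.5}$$
This holds for $t=0$ and $t=1$, and so for all $t$ by linearity.

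Let $\mathsf Q$ be the real symmetric operator of the form $\mathcal Q_t$. Complexify the real space $\mathcal P$, extend $\Phi$ complex linearly, and set $\mathsf L=-i\mathsf Q\mathsf j$. This operator is similar to the Hermitian operator $-i\mathsf Q^{1/2}\mathsf j\mathsf Q^{1/2}$, which by (3.5) has no spectrum in $(-\sigma,\sigma)$. Complex conjugation anticommutes with $\mathsf L$. Thus
$$F_i=u_i+\bar u_i,\qquad\|e^{s\mathsf L}u_i\|\le C_\nu e^{-\sigma s}\quad(s\ge0).$$

*Step 2: approximate annihilators.* Let $K_t\psi=\lambda\psi$ with $\|\psi\|=1$ and $\lambda\le\lambda_1(t)+\sigma/2\le C_\nu$. By (3.2), $K_t+C_0\ge c\nu\mathcal N$. Conjugation by $e^{a\mathcal N}$ changes $K_t$ by at most $C_\nu a\mathcal N_+$ as a form.

For small $a>0$, the eigenvalue equation therefore bounds the mean of $\mathcal N$ in the normalized vector proportional to $e^{a\mathcal N}\psi$ by $C_\nu$. Half the mass of this vector lies in $\mathcal N\le2C_\nu$, so $\|e^{a\mathcal N}\psi\|\le C_\nu$. (For Bose gases such a bound is proved in [MP].)

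By (3.1) and (2.2) it follows that
$$\|(K_t-\lambda)\Pi\Phi(u)\psi-\Pi\Phi(\mathsf Lu)\psi\|\le C_\nu N^{-1/2}\|u\|.$$
Here we used $\|F_i\|_{\rm op}\le CN^{-1/2}$ in the commutators $[q_i,\Phi(u)]$. The terms caused by $\Pi$ are exponentially small.

Thus the vector $e^{-s(K_t-\lambda)}\Pi\Phi(e^{s\mathsf L}u_i)\psi$ has $s$-derivative of norm at most $C_\nu N^{-1/2}e^{-\sigma s/2}$. It tends to zero as $s\to\infty$. Integration gives
$$\|\Phi(u_i)\psi\|\le C_\nu N^{-1/2}.$$

*Step 3: motion of the eigenvalues.* Since $q_i=\Phi(u_i)+\Phi(u_i)^*$, we get
$$\langle\psi,q_i^2\psi\rangle=\langle\psi,[\Phi(u_i),q_i]\psi\rangle+O(C_\nu N^{-1/2}).$$
By (2.2) the right side is independent of $\psi$ up to the same error. By (3.1) so is $\langle\psi,(\partial_tK_t)\psi\rangle$.

First-order perturbation theory now shows that $\min(\lambda_j-\lambda_1,\sigma/2)$ has derivative $O(C_\nu N^{-1/2})$ almost everywhere. At $t=0$ we have $\lambda_m=\lambda_1=0$ and $\lambda_{m+1}\ge\delta$. The inequalities follow with $\rho=\min(\delta,\sigma)/3$.

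The spectral projection of the first $m$ eigenvalues is continuous in $t$ and commutes with $\mathcal N_{\rm aux}$. Its range lies in $\ker\mathcal N_{\rm aux}$ at $t=0$, hence for all $t$. $\square$

### 3.3 Comparison with the sector of fixed particle number

Set $\Xi=\Pi e^{-\nu\mathcal N}$, and note that $\|(1-\Pi)e^{-\nu\mathcal N}\|\le e^{-\nu^7N}$. For a polynomial $X$ of bounded degree and norm at most $N^C$, this gives
$$\Xi X=\Pi X_\nu\Pi\,\Xi+O(e^{-c_\nu N}).\tag{3.6}$$
Since $p_\nu e^{-\nu\mathcal N}$ vanishes on $\mathcal F_n$, we also have
$$K\Xi=\Xi H+O(e^{-c_\nu N})\quad\text{on }\mathcal F_n.\tag{3.7}$$
For unit vectors of fixed particle number and bounded energy, Lemma 2.3 with arbitrarily small $\varepsilon$ gives
$$\|\Xi\psi\|\ge e^{-o(N)}.\tag{3.8}$$

Let $E(n')$ be the lowest eigenvalue of $H$ on $\mathcal F_{n'}$, for $n'\equiv n$ modulo $2$. Put $\lambda_*=\lambda_1(1)$.

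**Lemma 3.3.** *We have $|\lambda_*|\le C$ and $E(n)\le\lambda_*+C\sqrt\nu$.*

*Proof.* Write $p'=(n'-n)/\sqrt N$, and let $\psi$ be a normalized ground state in $\mathcal F_{n'}$. The vector $e^{-\nu\mathcal N}\psi$ is a common eigenvector of $H_\nu$ and $p_\nu$. If $E(n')$ is bounded above by a constant, (3.8) and (3.3) give
$$E(n')+\nu^{-1}p'^2+o(1)=\frac{\operatorname{Re}\langle\Xi\psi,K\Xi\psi\rangle}{\|\Xi\psi\|^2}\ge\tfrac12(\lambda_*+C_0)-C_0 .\tag{3.9}$$
Using this for one fixed value of $\nu$, we obtain for all $n'$
$$E(n')\ge-C-Cp'^2.\tag{3.10}$$
A vector in $\mathcal S$ has bounded expectations of $H$ and $p^2$. Together with (3.10), this gives a sector $n_0$ with $|n_0-n|\le C\sqrt N$ and $E(n_0)\le C$.

Next we compare neighbouring sectors. By (A4) at $\phi=0$, we have $H\ge\delta N-C-gB^*B/N$ on $\mathcal F$. Hence $\|B\psi\|,\|B^*\psi\|\ge cN$ whenever $E(n')\le\delta N/2$. The operators $[H,B]$, $[B^*,[H,B]]$ and $[B,B^*]$ have norm at most $CN$.

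The trial vectors $B\psi$ and $B^*\psi$ therefore give $E(n'\pm2)\le E(n')+C$. By induction from $n_0$ this applies for $|n'-n|\le cN$. Adding the two variational inequalities gives
$$\|B^*\psi\|^2\big(E(n'+2)-E(n')\big)+\|B\psi\|^2\big(E(n'-2)-E(n')\big)\le\langle\psi,[B^*,[H,B]]\psi\rangle\le CN.$$
The two weights differ by $O(N)$. Thus $E(n')-Cp'^2$ is concave in this range.

A concave function which is bounded below on an interval and bounded above at a point of its middle third is bounded and Lipschitz on that third. We apply this on an interval of length $C\sqrt N$ and use (3.10) outside it. The result is
$$|E(n)|\le C,\qquad E(n')\ge E(n)-C|p'|-Cp'^2 .$$

Now (3.9) with $n'=n$ bounds $\lambda_*$ from above, and (3.2) bounds it from below. Let $\varphi\in\mathcal F$ be a normalized ground state of $H'$. By (3.2), $\langle\varphi,p^2\varphi\rangle\le C\nu$. Hence
$$\lambda_*\ge\langle\varphi,H\varphi\rangle\ge E(n)-C\sqrt\nu.\qquad\square$$

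### 3.4 Weighted resolvent bounds

For $t\in[1,2]$ set $K_t=H'+(t-1)(K-H')$ and $\lambda_1(t)=\lambda_*$. For $t\in[0,2]$ let
$$\mathcal Z_t=\{z\in\mathbb C:\ \operatorname{Re}z\le\lambda_1(t)+\rho/2,\ |z-\lambda_1(t)|\ge\rho/4\}.$$

**Lemma 3.4.** *Let $\nu$ be small, and then let $\mu$ be small depending on $\nu$. For $V$ as in Lemma 2.1 and $z\in\mathcal Z_t$,*
$$\|\mathcal N_+^{1/2}e^V(K_t-z)^{-1}e^{-V}\mathcal N_+^{1/2}\|\le C_\nu.\tag{3.11}$$
*Let $Q_t$ be the Riesz projection of $K_t$ for the circle $|z-\lambda_1(t)|=3\rho/8$. Let $U=U_2$, where $\partial_tU_t=[\partial_tQ_t,Q_t]U_t$ and $U_0=1$. Then*
$$Q_2=UP_0U^{-1},\qquad\|e^VU^{\pm1}e^{-V}\|\le C_\nu,\qquad\|[\gamma_i\gamma_j,U]\|\le C_\nu N^{-1/2}.\tag{3.12}$$

*Proof.* For $V=0$ and $t\le1$, (3.11) follows from Lemma 3.2 and (3.2). At $t=1$, Lemmas 3.2 and 3.3 bound $(H'+C_0)(H'-z)^{-1}$ uniformly in $\nu$. So (3.3) and a Neumann series extend (3.11) to $t\le2$ when $\nu$ is small.

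By Lemma 2.1 and (2.1),
$$\|\mathcal N_+^{-1/2}(e^VK_te^{-V}-K_t)\mathcal N_+^{-1/2}\|\le C_\nu\mu .$$
A second Neumann series gives (3.11) for small $\mu$.

The identity in (3.12) is Kato's intertwining property [Ka]. The derivative $\partial_tQ_t$ is a contour integral of $(K_t-z)^{-1}(\partial_tK_t)(K_t-z)^{-1}$. Hence $Q_t$ and $\partial_tQ_t$ stay bounded after conjugation by $e^V$, and so do $U^{\pm1}$.

Finally, Lemma 2.1 shows that the commutators of $\gamma_i\gamma_j$ with $K_t$ and $\partial_tK_t$ are form bounded by $C_\nu N^{-1/2}\mathcal N_+$. The resolvent identity and Duhamel's formula give the last bound. $\square$

We now fix $\nu$ so small that Lemma 3.4 applies and $E(n)\le\lambda_*+\rho/2$. Then we fix $\mu>0$. From here on, constants may depend on these choices.

## 4 Tame operators

For $i\ne j$ set
$$J_{ij}=i\gamma_i\gamma_j(-1)^{\tau_i+\tau_j}.$$
This unitary commutes with $\mathcal N$ and $D$, and it equals $i\gamma_i\gamma_j$ on $\mathcal S$. We call an operator $X$ *tame* if
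$$\|X\|+\|e^{\mu D}Xe^{-\mu D}\|\le N^C,\qquad\|[J_{ij},X]e^{-\mu D}\|\le N^Ce^{-c\ell}\quad(i\neq j).\tag{4.1}$$
Operators on $\operatorname{Ran}\Pi$ are extended by zero.

**Lemma 4.1.**

*(i) Local operators, $\Pi$ and $P_0$ are tame. So are sums and products of a bounded number of tame operators.*

*(ii) The operators $U^{\pm1}$ are tame. Along an admissible loop, so are $\partial_sU^{\pm1}$.*

*(iii) If $X$ is tame, then $P_0XP_0=zP_0+O(e^{-c\ell})$ for some $z\in\mathbb C$.*

*Proof.* (i): Suppose two graphs for the same set $S$ give different parities to some vertex $j$. Their symmetric difference has odd vertices only among $1,\dots,2k$, so it contains a path joining two of them. The two graphs then have total length at least $\ell$. Thus every graph for $S$ of length less than $\ell/2$ determines the $\tau_j(S)$ modulo $2$.

Let a monomial of length less than $\ell/4$ act on a configuration with $D(S)<\ell/4$. Add its edge modulo $2$ to a minimizer. This shows that the parity of $\tau_j$ changes exactly when the monomial contains $\gamma_j$. Hence the monomial commutes with $J_{ij}$ on this configuration.

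The longer monomials of a local operator have total norm at most $N^Ce^{-c\ell}$. The remaining configurations are suppressed by $e^{-\mu\ell/4}$. With Lemma 2.1 this proves (4.1) for local operators.

The projections $\Pi$ and $P_0$ commute with $J_{ij}$ and $D$. For products we use
$$[J,XY]e^{-\mu D}=[J,X]e^{-\mu D}\,(e^{\mu D}Ye^{-\mu D})+X[J,Y]e^{-\mu D}.$$

(ii): By (i), $K_t$ and $\partial_tK_t$ are tame. The identity $[J,X^{-1}]=-X^{-1}[J,X]X^{-1}$ and (3.11) show that the resolvents on the contour are tame. Hence $Q_t$ and $\partial_tQ_t$ are tame. Duhamel's formula for $[J,U]$, with the weighted bounds on the propagators, gives the claim for $U^{\pm1}$.

Along a loop we keep the operators $f_a,\gamma_j$ fixed and let $\iota$ and $h$ depend on $s$. The Combes–Thomas estimate shows that $\partial_sP_+$ has an exponentially decaying kernel. So the $s$-derivatives of the local operators entering $K_t$ are local, and their scalar parts have derivatives at most $N^C$. Differentiating the contour integrals and the equation for $U_t$ proves the claim.

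(iii): The compression $P_0XP_0$ commutes with every $i\gamma_i\gamma_j$ up to $O(e^{-c\ell})$. These operators generate a finite group which acts irreducibly on $\mathcal S$. Averaging over this group gives the claim. $\square$

## 5 Proof of the theorem

### 5.1 The low-energy space

For the moment let $P$ denote the spectral projection of $H|_{\mathcal F_n}$ for $(-\infty,\lambda_*+\rho/2]$. It is nonzero by the choice of $\nu$. By (3.7), (3.8) and (3.11), every eigenvalue in this interval lies within $\rho/4$ of $\lambda_*$. So these eigenvalues are separated from the others by at least $\rho/4$.

Both resolvents are bounded on the circle $|z-\lambda_*|=3\rho/8$. Integrating the resolvent form of (3.7) over this circle gives
$$Q_2\Xi=\Xi P+O(e^{-cN})\quad\text{on }\mathcal F_n.$$
Set $R=P_0U^{-1}\Xi$. Then
$$R=RP+O(e^{-cN})\ \text{ on }\mathcal F_n,\qquad\Xi=UR+O(e^{-cN})\ \text{ on }\operatorname{Ran}P.\tag{5.1}$$
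By (3.8), $\|R\psi\|\ge e^{-o(N)}\|\psi\|$ for $\psi\in\operatorname{Ran}P$. In particular $\operatorname{rank}P\le m$.

For $X$ as in (3.6), define an operator on $\mathcal S$ by
$$\widetilde X=P_0U^{-1}\Pi X_\nu\Pi UP_0 .$$
From (3.6) and (5.1),
$$RX=\widetilde XR+O(e^{-cN})\quad\text{on }\operatorname{Ran}P.\tag{5.2}$$
If $X$ preserves $\mathcal F_n$, we may replace $X$ by $PXP$ on the left.

**Lemma 5.1.** *We have $\widetilde\Gamma_{ij}=z_{ij}\,i\gamma_i\gamma_j+O(e^{-c\ell})$ with $z_{ij}=1+O(N^{-1/2})$.*

*Proof.* We have
$$\Gamma_{ij}-i\gamma_i\gamma_j=i(gB^*/N-1)a_ia_j+\text{h.c.}=\mathcal O_{1/2}.$$
By (3.12), $\|\mathcal N_+^{1/2}UP_0\|\le C$ and $U$ commutes with $\gamma_i\gamma_j$ up to $O(N^{-1/2})$. Hence $\widetilde\Gamma_{ij}=i\gamma_i\gamma_j+O(N^{-1/2})$.

The operators $\gamma_ia_i^\#$ and $\gamma_ja_j^\#$ are local up to constants, and $\{\gamma_j,a_i^\#\}=O(e^{-c\ell})$. Conjugation by $\gamma_i\gamma_j$ preserves tameness, since it fixes $D$ and changes each $J_{i'j'}$ at most by a sign. Thus $\gamma_i\gamma_j\widetilde\Gamma_{ij}$ is the compression of a tame operator. Lemma 4.1 (iii) completes the proof. $\square$

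### 5.2 Proof of the main results

*Proof of Theorem 1.1.* (i): By (5.2) and Lemma 5.1, the nonzero subspace $R\operatorname{Ran}P$ is invariant under every $i\gamma_i\gamma_j$ up to $O(N^{-1/2})$. Averaging as in Lemma 4.1 (iii), its orthogonal projection is within $O(N^{-1/2})$ of a scalar. So the subspace is all of $\mathcal S$.

Thus $P$ has rank $m$ and is the projection of the theorem, and $E_{m+1}-E_m\ge\rho/4$. Write $R^{-1}$ for the inverse of $R|_{\operatorname{Ran}P}$, whose norm is at most $e^{o(N)}$. Then (5.2) and Lemma 4.1 give
$$RHR^{-1}=\widetilde H+O(e^{-cN})=z+O(e^{-c\ell})$$
for some scalar $z$. This bounds $E_m-E_1$.

(iii): Let $G=(R^{-1})^*R^{-1}$, a positive matrix on $\mathcal S$. The matrix
$$X_{ij}=RP\Gamma_{ij}PR^{-1}=z_{ij}\,i\gamma_i\gamma_j+O(e^{-c\ell})$$
has real eigenvalues, so we may take $z_{ij}$ real. Moreover $GX_{ij}$ is Hermitian. Hence
$$\|[G,\gamma_i\gamma_j]\|\le Ce^{-c\ell}\|G\|.$$
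Averaging shows that $G=\|G\|(1+O(e^{-c\ell}))$. The map $\mathcal R=G^{1/2}R|_{\operatorname{Ran}P}$ is unitary, and it equals a multiple of $R$ up to a relative error $O(e^{-c\ell})$. This proves (iii).

(ii): The operator $X$ is a sum of boundedly many products of factors $w_aw_b$ with $|a-b|\le\delta^{-1}$, with bounded coefficients. So $X_\nu$ is tame. By (5.2) and Lemma 4.1, $RPXPR^{-1}$ is a scalar up to $O(e^{-c\ell})$. By the proof of (iii), so is $PXP$ on $\operatorname{Ran}P$.

(iv): The identification of $\mathcal F$ with a subspace of the enlarged space now depends on $s$. The real matrix
$$\mathsf G=\dot\iota\,\iota^T-\iota\,\dot\iota^T(1-\iota\iota^T)$$
is antisymmetric and satisfies $\mathsf G\iota=\dot\iota$. On $\operatorname{Ran}(1-P_+)$ it equals the complex linear map $-\dot P_+$. Its entries decay exponentially. Hence there is a local anti-Hermitian $Y$ with $[Y,\hat w(\cdot)]=\hat w(\mathsf G\,\cdot)$.

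Let $\mathcal V(s)$ solve $\dot{\mathcal V}=Y\mathcal V$, starting from the embedding at $s=0$. Then $\mathcal V(s)$ intertwines $w(u)$ with $\hat w(\iota(s)u)$, and its range is $\ker\mathcal N_{\rm aux}(s)$. So we may use it as the embedding at time $s$.

Let $\psi(s)$ be parallel transported. Then $P\dot\psi=0$ and $\|\dot\psi\|\le CN\|\psi\|$. Put $\xi=R\mathcal V\psi$. The operators $\Xi$ and $P_0$ do not depend on $s$. By (5.1) and (5.2),
$$\dot\xi=\Big(P_0(\partial_sU^{-1})UP_0+\widetilde Y+O(e^{-cN})\Big)\xi .$$
By Lemma 4.1, applied with the sites $x_j(s)$, the matrix in brackets is a scalar up to $O(e^{-c\ell})$. Since $s_*\le N^{1/\delta}$, integration gives
$$\xi(s_*)=z\big(1+O(e^{-c\ell})\big)\xi(0)$$
with a scalar $z\ne0$ independent of $\psi(0)$.

The maps $\mathcal V(s_*)$ and $\mathsf B^*\mathcal V(0)$ have the same range and intertwine the same irreducible representations. So they agree up to a phase. Moreover $K_t(s_*)=\mathsf B^*K_t(0)\mathsf B$, and hence $U(s_*)=\mathsf B^*U(0)\mathsf B$. Thus $R(s_*)\mathcal V(s_*)$ equals $\mathsf B^*R(0)\mathcal V(0)$ up to a phase. We conclude that
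$$R(0)WR(0)^{-1}=z'\big(\mathsf B|_{\mathcal S}+O(e^{-c\ell})\big).$$
By the proof of (iii) we may replace $R(0)$ by $\mathcal R$. Unitarity then gives $|z'|=1+O(e^{-c\ell})$, which proves (iv). $\square$
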